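\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\St}{\mathcal S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Quotients of Grothendieck spaces and Baire category}
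\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $\non(\M)>\w_1$, then every non-reflexive Grothendieck space contains $\ell_1(\non(\M))$. In particular, if $\non(\M)=\cc>\w_1$, then every such space has $\ell_\infty$ as a quotient. Haydon, Levy and Odell obtained this conclusion from $\mathfrak p=\cc>\w_1$. We also prove a converse. In a wide class of models, including the Cohen model, $\non(\M)<\cc$ yields an infinite Boolean algebra $\A$ with the Vitali--Hahn--Saks property such that $\ell_\infty$ is not a quotient of $C(K_\A)$. For these models this gives an exact solution of the Banach space version of the Efimov problem.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in Banach space theory is that a shortage of convergent sequences of functionals forces a space to be large. A Banach space $X$ is a \emph{Grothendieck space} if every weak* convergent sequence in $X^*$ is weakly convergent. Reflexive spaces are trivial examples, and the basic non-trivial one is $\ell_\infty$. We are concerned with the following statement, which says that $\ell_\infty$ accounts for all the non-trivial examples.
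\begin{enumerate}
\item[(Q)] \emph{Every non-reflexive Grothendieck space has a quotient isomorphic to $\ell_\infty$.}
\end{enumerate}

This is the linear counterpart of the Efimov problem, which asks whether every infinite compact space $K$ contains a non-trivial convergent sequence or a copy of $\beta\w$. Indeed, a convergent sequence prevents $C(K)$ from being Grothendieck, and a copy of $\beta\w$ gives a quotient map of $C(K)$ onto $\ell_\infty$.

The statement (Q) is independent of ZFC. Talagrand \cite{Tal} refuted it under the Continuum Hypothesis. Haydon, Levy and Odell \cite{HLO} proved that if $\mathfrak p>\w_1$, then every non-reflexive Grothendieck space contains $\ell_1(\mathfrak p)$, so (Q) follows from $\mathfrak p=\cc>\w_1$; see also \cite{KP} and the survey \cite{GK}. Further counterexamples come from Grothendieck spaces of density less than $\cc$. Brech \cite{Bre} found one in the side-by-side Sacks model. Sobota and Zdomskyy \cite{SZ19} then showed that ground model $\sigma$-complete Boolean algebras keep the Vitali--Hahn--Saks property after any proper forcing which has the Laver property and keeps the old reals non-meager. These results say nothing about (Q) in the Cohen, random, Hechler, Laver or Mathias models.

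In this paper we show that the relevant cardinal is $\non(\M)$, the least size of a non-meager set of reals. Our first result (Theorem \ref{thm:positive}) replaces $\mathfrak p$ by $\non(\M)$ in the theorem of Haydon, Levy and Odell. Hence
\[
\non(\M)=\cc>\w_1\quad\Longrightarrow\quad\text{(Q)}.
\]
Our second result (Theorem \ref{thm:negative}) reverses this implication, provided that $\cov(\M)=\cc$ or $\non(\N)<\cc$, and that a mild combinatorial hypothesis holds. That hypothesis is automatic in proper cardinal-preserving extensions of models of GCH with $\w_1<\cc<\aleph_\w$. The main case is $\cov(\M)=\cc$. There every infinite-dimensional Grothendieck space $C(K)$ has density at least $\cc$, so the example cannot simply be small. We construct instead a large compact space all of whose measures are small. We do not settle the case in which $\non(\M)$ and $\cov(\M)$ are both less than $\non(\N)=\cc$.

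The two theorems decide (Q) in all five models listed above. They also determine exactly which cardinals of Cicho\'n's diagram can replace $\mathfrak p$, and they answer negatively the question of \cite{SZ19} about the Grothendieck property in the Laver model.

Several of our tools have precedents. Building a large measure one coordinate at a time is the strategy of \cite{HLO}, and the passage from a large measure to $\ell_1(\kappa)$ is due to Argyros, Bourgain and Zachariades \cite{ABZ}. Random reals were used to produce weak* null sequences of measures in \cite{SZ24}; we use eventually different reals instead. Constructions by repeated doubling of closed sets go back to Fedorchuk \cite{Fed} and Talagrand \cite{Tal}. The case $\non(\N)<\cc$ combines the guessing of antichains from \cite{Sob,SZ19} with a closing-off argument as in \cite{BD}.

Section \ref{sec:measures} collects the facts about measures that we need. Section \ref{sec:extensions} deals with extensions of operators and of measures, and Section \ref{sec:aux} contains the set-theoretic lemmas. The two theorems are proved in Section \ref{sec:main}. Their consequences for cardinal characteristics and Efimov spaces are given in Section \ref{sec:consequences}.

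\section{Measures on Boolean algebras}\label{sec:measures}

All scalars are real and all compact spaces are Hausdorff. We write $K_\A$ for the Stone space of a Boolean algebra $\A$, and $[a]$ for the clopen set corresponding to $a\in\A$. An \emph{antichain} is a sequence of pairwise disjoint elements. Measures on $\A$ are finitely additive and of bounded variation, and we identify them with Radon measures on $K_\A$. The \emph{type} of a probability measure $\nu$ is the density of $L_2(\nu)$. For cardinal characteristics and the standard models we refer to \cite{BJ,Bla}.

\begin{definition}
A Boolean algebra $\A$ has the \emph{Grothendieck property} if $C(K_\A)$ is a Grothendieck space. It has the \emph{Nikodym property} if every pointwise bounded sequence of measures on $\A$ is norm bounded. It has the \emph{Vitali--Hahn--Saks property} if it has both.
\end{definition}

The next lemma is classical. We recall the arguments.

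\begin{lemma}\label{lem:classical}
Let $X$ be a Banach space, $K$ a compact space and $\kappa$ an infinite cardinal.
\begin{enumerate}
\item $X$ has a quotient isomorphic to $\ell_\infty$ if and only if it contains $\ell_1(\cc)$.
\item If $C(K)$ contains $\ell_1(\kappa)$, then $K$ carries a measure of type at least $\kappa$.
\item If $X$ is a non-reflexive Grothendieck space, then $X$ contains $\ell_1$ and has no quotient isomorphic to $c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $\ell_\infty$ contains $\ell_1(\cc)$, and such a subspace lifts through any quotient map. Conversely, a quotient map of $\ell_1(\cc)$ onto $\ell_\infty$ extends to $X$, since $\ell_\infty$ is injective.

(2) The formal identity $\ell_1(\kappa)\to\ell_2(\kappa)$ is $2$-summing, so it extends to a $2$-summing operator $S\colon C(K)\to\ell_2(\kappa)$. Pietsch's theorem gives a probability measure $\nu$ and a constant $C$ with $\|Sf\|\le C\|f\|_{L_2(\nu)}$ for all $f$; see \cite[Chapters 2 and 4]{DJT}. Thus $\nu$ has type at least $\kappa$.

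(3) No weak* null sequence in $X^*$ is equivalent to the basis of $\ell_1$, because that basis is not weakly null. This excludes a quotient isomorphic to $c_0$. The space $X^*$ is weakly sequentially complete and not reflexive, so it contains $\ell_1$ by Rosenthal's theorem. Hagler and Johnson \cite{HJ} proved that if $X^*$ contains $\ell_1$ but no weak* null sequence equivalent to its basis, then $X$ contains $\ell_1$.
\end{proof}

\subsection{Witnesses}

\begin{definition}
A \emph{witness} for $\A$ is a sequence $\la(\mu_n,a_n)\colon n\in\w\ra$ such that the $\mu_n$ are measures on $\A$ with $\mu_n(a)\to0$ for every $a\in\A$, the $a_n$ form an antichain, and $\inf_n|\mu_n(a_n)|>0$. Its \emph{profile} is the sequence of probability measures
\[
\lambda_n(a)=|\mu_n|(a\wedge a_n)\big/|\mu_n|(a_n).
\]
\end{definition}

\begin{lemma}\label{lem:witness}
Every Boolean algebra without the Vitali--Hahn--Saks property has a witness.
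\end{lemma}
\begin{proof}
We use two standard facts, stated in \cite[Section 2]{SZ19}. If a sequence of measures is weak* null but not weakly null, or if it is pointwise bounded but not norm bounded, then there are a subsequence $\la\mu_n\ra$ and an antichain $\la a_n\ra$ with $\inf_n|\mu_n(a_n)|>0$.

The first fact applies when the Grothendieck property fails. When the Nikodym property fails, take a pointwise bounded sequence with $\|\mu_n\|\to\infty$ and apply the second fact to the pointwise null sequence $\mu_n/\sqrt{\|\mu_n\|}$.
\end{proof}

\subsection{Escaping sequences}

In this subsection $L$ is a zero-dimensional compact metrizable space.

\begin{definition}\label{def:escape}
A \emph{partition at} a closed set $F\subset L$ is a sequence $\la R_k\colon k\in\w\ra$ of pairwise disjoint, possibly empty, clopen sets with union $L\setminus F$. For $I\subset\w$ put $R_I=\bigcup_{k\in I}R_k$.

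A sequence $\la\lambda_n\ra$ of positive measures \emph{escapes along} this partition if there are an infinite set $X\subset\w$ and pairwise disjoint finite sets $I_n\subset\w$, for $n\in X$, such that $\inf_{n\in X}\lambda_n(R_{I_n})>0$.
\end{definition}

\begin{lemma}\label{lem:escape}
Let $\la R_k\ra$ be a partition at $F$.
\begin{enumerate}
\item Suppose that positive measures $\lambda_n$ converge weak* to $\mu$, that $\mu(F)>0$, and that $\lambda_n(F)=0$ for infinitely many $n$. Then $\la\lambda_n\ra$ escapes along $\la R_k\ra$.
\item Suppose that the profile of a witness $\la(\mu_n,a_n)\ra$ escapes along $\la R_k\ra$, with $X$ and $I_n$ as above. Then there are $\varepsilon>0$ and clopen sets $b_n\subset R_{I_n}$ such that $|\mu_n(b_n)|>\varepsilon$ for all $n\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $k$ the clopen set $L\setminus\bigcup_{j<k}R_j$ contains $F$, so its $\lambda_n$-measure exceeds $\mu(F)/2$ for almost all $n$. If in addition $\lambda_n(F)=0$, then $\lambda_n(R_I)>\mu(F)/2$ for some finite $I\subset\w\setminus k$. Choose the pairs $(n,I_n)$ recursively.

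(2) We have $|\mu_n|(R_{I_n})\ge|\mu_n(a_n)|\,\lambda_n(R_{I_n})$, which is bounded away from $0$ on $X$. A clopen set on which $\mu_n$ has variation greater than $2\varepsilon$ has a clopen subset $b$ with $|\mu_n(b)|>\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:localize}
Suppose that positive measures $\lambda_n$ on $L$ converge weak* to $\mu_1+\mu_2$, where $\mu_1,\mu_2\ge0$. Let $\rho\ge0$ and assume that $\mu_1\perp\mu_2+\rho$. Then, after passing to a subsequence, there are clopen sets $u_n$ such that $\rho(u_n)\to0$ and the measures $\lambda_n(\,\cdot\cap u_n)$ converge weak* to $\mu_1$.
\end{lemma}
\begin{proof}
Choose clopen sets $v_k$ with $\mu_1(L\setminus v_k)+(\mu_2+\rho)(v_k)\to0$. For fixed $k$, the restrictions of the $\lambda_n$ to $v_k$ converge weak* to the restriction of $\mu_1+\mu_2$. As $k\to\infty$, these limits converge in norm to $\mu_1$. Bounded sets of measures on $L$ are weak* metrizable, so a diagonal argument applies.
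\end{proof}

\section{Extensions of operators and of measures}\label{sec:extensions}

\subsection{Operators with a unique extension}

Every cube $2^I$ carries its usual product probability measure. For $I\subset I'$ we regard functions on $2^I$ as functions on $2^{I'}$. Recall that $L_\infty(2^I)$ is a Dedekind complete lattice, and that operators into it extend to any larger domain without increase of norm.

\begin{definition}
Let $\w\subset I$ and $E\subset L_\infty(2^I)$. A sequence $\la f_n\ra$ in $L_1(2^\w)$ \emph{oscillates over} $E$ if $\|f_n\|_1=1$, the measures of the sets $\{f_n\ne0\}$ tend to $0$, and
\[
\int f_ng\to0\quad\text{and}\quad\int|f_n|g\to\int g\qquad\text{for every }g\in E.
\]
\end{definition}

\begin{proposition}\label{prop:extension}
Let $X$ be a Banach space with no quotient isomorphic to $c_0$. Let $Y\subset X$ be a closed subspace with a dense subset $D$, and let $\w\subset I$. Suppose that $T\colon Y\to L_\infty(2^I)$ has norm at most $1$ and that its range contains $C(2^\w)$. Let $E$ be the set of all finite suprema and finite infima of functions $Ty+t$, where $y\in D$ and $t\in\mathbb Q$.

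If some sequence oscillates over $E$, then $T$ has two distinct extensions to $X$ of norm at most $1$.
\end{proposition}
\begin{proof}
For $x\in X$ and $y,y'\in Y$ we have $Ty-\|x-y\|\le Ty'+\|x-y'\|$. Hence the elements
\[
q(x)=\sup_{y\in Y}\big(Ty-\|x-y\|\big),\qquad
p(x)=\inf_{y\in Y}\big(Ty+\|x-y\|\big)
\]
exist in the lattice $L_\infty(2^I)$, and $q(x)\le p(x)$. If $w$ is either of them, then $|w-Ty|\le\|x-y\|$ for all $y\in Y$. So $T$ has an extension to $X$ of norm at most $1$ which sends $x$ to $w$.

Suppose that $T$ has only one extension $\widetilde T$ of norm at most $1$. Then $q(x)=\widetilde Tx=p(x)$ for every $x$. Let $\la f_n\ra$ oscillate over $E$, and fix $x\in X$ and $\varepsilon>0$. The values $p(x)$ and $q(x)$ do not change if we let $y$ range over $D$ and replace $\|x-y\|$ by arbitrary larger rationals. Since the integral is order continuous, there are $g,g'\in E$ such that $g\le\widetilde Tx\le g'$ and $\int(g'-g)<\varepsilon$. Thus
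\[
\limsup_n\Big|\int f_n\widetilde Tx\Big|
\le\lim_n\Big|\int f_ng\Big|+\lim_n\int|f_n|(g'-g)<\varepsilon.
\]
So the functionals $\widetilde T^*f_n$ are weak* null on the whole of $X$.

The supports of the $f_n$ have measures tending to $0$. We may therefore pass to a subsequence equivalent in $L_1(2^\w)$ to the basis of $\ell_1$. The operator $T$ maps the closed subspace $T^{-1}[C(2^\w)]$ onto $C(2^\w)$, so by the open mapping theorem $\widetilde T^*$ is bounded below on $L_1(2^\w)$. It follows that
\[
x\mapsto\Big\la\int f_n\widetilde Tx\colon n\in\w\Big\ra
\]
is an operator from $X$ to $c_0$ whose adjoint is bounded below. Such an operator is onto, a contradiction.
\end{proof}

\subsection{Doubling systems}

\begin{definition}
A \emph{doubling system} of length $\gamma$ is a sequence $\la(J_\alpha,O^0_\alpha,O^1_\alpha)\colon\alpha<\gamma\ra$ subject to the following recursive requirements. Call $J\subset\gamma$ \emph{saturated} if $J_\alpha\subset J$ for all $\alpha\in J$. For such $J$, let $K_J$ be the set of all $z\in2^J$ such that
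\[
z\uhr J_\alpha\in O^i_\alpha\ \Longrightarrow\ z(\alpha)=i
\qquad\text{for all }\alpha\in J\text{ and }i<2.
\]
We require that $J_\alpha$ be a countable saturated subset of $\alpha$, and that $O^0_\alpha$ and $O^1_\alpha$ be disjoint open subsets of $K_{J_\alpha}$. We put
\[
F_\alpha=K_{J_\alpha}\setminus(O^0_\alpha\cup O^1_\alpha).
\]
\end{definition}

Thus the coordinate $\alpha$ is free over $F_\alpha$ and is determined by earlier coordinates elsewhere. By induction each $K_J$ is compact. For saturated $J'\subset J$ the restriction map $K_J\to K_{J'}$ is onto, since the missing coordinates can be filled in one by one in increasing order. We identify subsets of $K_{J'}$ with their preimages in $K_J$. The image in $K_{J'}$ of a measure $\nu$ on $K_J$ is denoted by $\nu\uhr J'$.

A positive measure $\nu$ on $K_J$ is \emph{inherited from} $J'$ if $\nu(F_\alpha)=0$ for all $\alpha\in J\setminus J'$.

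\begin{lemma}\label{lem:inherited}
Let $J'\subset J$ be saturated, let $\pi\colon K_J\to K_{J'}$ be the restriction map, and let $\nu$ be a positive measure on $K_J$ inherited from $J'$.
\begin{enumerate}
\item If $J$ is countable, then $\nu(C)=(\nu\uhr J')(\pi[C])$ for every closed $C\subset K_J$. In particular, $\nu$ is the only measure inherited from $J'$ with image $\nu\uhr J'$.
\item If $\nu$ is a probability measure, then its type is at most $|J'|+\w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $z\ne z'$ and $\pi(z)=\pi(z')$. If $\alpha$ is the first coordinate at which they differ, then $\alpha\in J\setminus J'$ and both points lie in $F_\alpha$. Hence $\pi^{-1}[\pi[C]]\setminus C$ is contained in the null set $\bigcup_{\alpha\in J\setminus J'}F_\alpha$.

(2) A clopen subset of $K_J$ depends only on the coordinates in some countable saturated set $J''\subset J$. By (1), applied to $J''\cap J'\subset J''$, it agrees up to a null set with the preimage of a closed subset of $K_{J'}$. So $L_2(\nu)$ is isometric to $L_2(\nu\uhr J')$.
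\end{proof}

\section{Auxiliary set-theoretic results}\label{sec:aux}

We use Bartoszy\'nski's characterization of $\non(\M)$ \cite[Section 2.4]{BJ}: for any family of fewer than $\non(\M)$ functions in $\w^\w$, there is a function which differs from each of them at almost all places. We also use two standard facts about a non-empty Polish space. It has a non-meager subset of size at most $\non(\M)$, and any family of fewer than $\cov(\M)$ comeager subsets has a common point.

\begin{lemma}\label{lem:oscillate}
Let $\w\subset I$. If $E\subset L_\infty(2^I)$ and $|E|<\non(\M)$, then some sequence oscillates over $E$.
\end{lemma}
\begin{proof}
We may assume that $\|g\|_2\le1$ for all $g\in E$. For $n\ge1$, split $\w$ into blocks $B_{n,k}$, $k\in\w$, of size $n+1$. Define $f_{n,k}$ on $2^\w$ by
\[
f_{n,k}(z)=2^n(-1)^{z(\max B_{n,k})}
\]
if $z$ vanishes at the first $n$ elements of $B_{n,k}$, and by $f_{n,k}(z)=0$ otherwise. Then $\|f_{n,k}\|_1=1$, and the support of $f_{n,k}$ has measure $2^{-n}$.

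For fixed $n$, both $\la f_{n,k}\colon k\in\w\ra$ and $\la|f_{n,k}|-1\colon k\in\w\ra$ are orthogonal sequences whose terms have squared $L_2$-norm at most $2^n$. By Bessel's inequality, for each $g\in E$ the set
\[
S_g(n)=\Big\{k\colon\ \Big|\int f_{n,k}g\Big|>\frac1n
\ \text{ or }\ \Big|\int(|f_{n,k}|-1)g\Big|>\frac1n\Big\}
\]
has at most $w_n=2^{n+1}n^2$ elements.

Identify the indices $k$ at level $n$ with the elements of $\w^{w_n}$, and choose a list $\la s_{g,n,j}\colon j<w_n\ra$ containing all members of $S_g(n)$. There is a function $h$ such that, for each $g\in E$, we have $h(n,j)\ne s_{g,n,j}(j)$ for almost all pairs $(n,j)$ with $j<w_n$. Let $k_n$ be the index corresponding to $\la h(n,j)\colon j<w_n\ra$. For each $g\in E$ we get $k_n\notin S_g(n)$ for almost all $n$. So $\la f_{n,k_n}\ra$ oscillates over $E$.
\end{proof}

\subsection{Closed sets of positive measure}

In the next two lemmas $L$ is a zero-dimensional compact metrizable space. Countable sets are given the discrete topology.

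\begin{lemma}\label{lem:category}
Let $\sigma$ be a positive measure on $L$.
\begin{enumerate}
\item There is a family $\FF_\sigma$ of at most $\non(\M)$ closed sets with the following property. If $\eta>0$ and the $d_n$ are clopen sets with $\sigma(d_n)\to0$, then some $F\in\FF_\sigma$ misses infinitely many $d_n$ and satisfies $\sigma(L\setminus F)<\eta$.
\item Given $\eta>0$ and fewer than $\cov(\M)$ probability measures singular to $\sigma$, there is a closed set $E$ which is null for all of them and satisfies $\sigma(L\setminus E)<\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the Polish space of all sequences $c=\la c_k\ra$ of clopen sets with $\sigma(c_k)<2^{-k}$. Put $F(c,l)=L\setminus\bigcup_{k\ge l}c_k$. The complement of this set has $\sigma$-measure at most $2^{1-l}$.

(1) Let $\FF_\sigma$ consist of all $F(c,l)$ with $c$ in a fixed non-meager subset of $P$ of size at most $\non(\M)$. This works because comeager many $c$ satisfy $c_k\in\{d_n\colon n>k\}$ for infinitely many $k$.

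(2) If $\rho\perp\sigma$ is a probability measure, then comeager many $c$ satisfy $\limsup_k\rho(c_k)=1$. Take one $c$ with this property for all the given measures, and put $E=F(c,l)$ for a large $l$.
\end{proof}

\begin{lemma}\label{lem:measure}
There is a family $\FF_L$ of at most $\max(\non(\M),\non(\N))$ closed subsets of $L$ with the following property. For every probability measure $\mu$ and every antichain $\la a_n\ra$ of clopen sets, some $F\in\FF_L$ misses infinitely many $a_n$ and satisfies $\mu(F)>0$.
\end{lemma}
\begin{proof}
Let $P$ be the Polish space of all arrays $c=\la c_{k,j}\colon k\in\w,\ j<2^k\ra$ in which each row consists of pairwise disjoint clopen sets. Let $Q=\prod_k\{0,\dots,2^k-1\}$ carry the product of the uniform measures. Fix a non-meager set $P'\subset P$ of size at most $\non(\M)$ and a non-null set $Q'\subset Q$ of size $\non(\N)$. Put
\[
\FF_L=\Big\{L\setminus\bigcup_{k\ge l}c_{k,x(k)}\colon\ c\in P',\ x\in Q',\ l\in\w\Big\}.
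\]
Let $\mu$ and $\la a_n\ra$ be given. For comeager many $c$ there are infinitely many $k$ such that the $k$-th row consists of sets $a_n$ with $n>k$. Take such a $c\in P'$. Since
\[
\int_Q\sum_k\mu(c_{k,x(k)})\,dx\le\sum_k2^{-k},
\]
the series under the integral converges for some $x\in Q'$. The set given by $c$, $x$ and a large $l$ is as required.
\end{proof}

\subsection{Thin stationary sets}

The following hypothesis asserts the existence of a thin stationary set, a notion studied by Friedman and Krueger \cite{FK}.

\begin{definition}
By (T) we denote the statement: $\cc$ is regular, and there is a stationary family $\St$ of countable subsets of $\cc$ such that $|\{J\cap\beta\colon J\in\St\}|<\cc$ for every $\beta<\cc$.
\end{definition}

\begin{remark}\label{rem:thin}
Suppose that $V$ satisfies GCH, that $V[G]$ is a proper cardinal-preserving extension, and that $\w_1<\cc<\aleph_\w$ in $V[G]$. Then (T) holds in $V[G]$. Indeed, the countable subsets of $\cc$ lying in $V$ form a stationary family by properness, and at most $|\beta|+\w_1$ of them are contained in a given $\beta<\cc$.
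\end{remark}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:positive}
Assume that $\non(\M)>\w_1$. If a Banach space $X$ contains $\ell_1$ and has no quotient isomorphic to $c_0$, then $X$ contains $\ell_1(\non(\M))$. This applies in particular to every non-reflexive Grothendieck space. Consequently, $\non(\M)=\cc>\w_1$ implies \textup{(Q)}.
\end{theorem}
\begin{proof}
Put $\kappa=\non(\M)$. For $\w\le\alpha\le\kappa$ we construct increasing closed subspaces $Y_\alpha\subset X$ of density at most $|\alpha|$, and operators $T_\alpha\colon Y_\alpha\to L_\infty(2^\alpha)$ of norm at most $1$, each extending the previous ones.

Let $Y_\w$ be a copy of $\ell_1$, and let $T_\w$ map it onto $C(2^\w)$. At a limit stage take the closure of the union and extend by continuity.

Suppose that $T_\alpha$ is given, where $\alpha<\kappa$. By Lemma \ref{lem:oscillate} and Proposition \ref{prop:extension}, it has extensions $T^0,T^1\colon X\to L_\infty(2^\alpha)$ of norm at most $1$ which differ at some unit vector $x_\alpha$. Let $Y_{\alpha+1}=Y_\alpha+\mathbb Rx_\alpha$ and define
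\[
(T_{\alpha+1}x)(z)=(T^{z(\alpha)}x)(z\uhr\alpha)
\qquad\text{for }z\in2^{\alpha+1}.
\]
This operator extends $T_\alpha$ and has norm at most $1$.

Put $T=T_\kappa$ and $r_\alpha(z)=(-1)^{z(\alpha)}$. By construction,
\[
Tx_\alpha=u_\alpha+r_\alpha v_\alpha,
\]
where $u_\alpha,v_\alpha\in L_\infty(2^\alpha)$ and $v_\alpha\ne0$. Choose a countable set $I_\alpha\subset\alpha$ such that $u_\alpha$ and $v_\alpha$ depend only on the coordinates in $I_\alpha$. Since $\non(\M)$ has uncountable cofinality, there is $\delta>0$ such that $\|v_\alpha\|_1>\delta$ for $\kappa$ many $\alpha$.

Hajnal's theorem \cite{Haj} says that a set mapping with countable values on a cardinal $\kappa>\w_1$ has a free set of size $\kappa$. So there is a set $\Gamma$ of size $\kappa$ such that $\|v_\alpha\|_1>\delta$ and $I_\alpha\cap\Gamma=\emptyset$ for all $\alpha\in\Gamma$.

Let $\la t_\alpha\colon\alpha\in\Gamma\ra$ be finitely supported. Fixing the coordinates outside $\Gamma$ fixes the values of all the $u_\alpha$ and $v_\alpha$ with $\alpha\in\Gamma$, and leaves the signs $r_\alpha$ arbitrary. Hence
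\[
\Big\|\sum_\alpha t_\alpha x_\alpha\Big\|
\ge\Big\|\sum_\alpha t_\alpha(u_\alpha+r_\alpha v_\alpha)\Big\|_\infty
\ge\int\sum_\alpha|t_\alpha|\,|v_\alpha|
\ge\delta\sum_\alpha|t_\alpha|.
\]
Thus the $x_\alpha$ with $\alpha\in\Gamma$ span a copy of $\ell_1(\kappa)$. The last two assertions follow from Lemma \ref{lem:classical}.
\end{proof}

We now turn to the converse.

\begin{theorem}\label{thm:negative}
Assume \textup{(T)} and $\non(\M)<\cc$. Assume also that $\cov(\M)=\cc$ or $\non(\N)<\cc$. Then there is an infinite Boolean algebra $\A$ with the Vitali--Hahn--Saks property such that every probability measure on $K_\A$ has type less than $\cc$. In particular, $C(K_\A)$ is a non-reflexive Grothendieck space with no quotient isomorphic to $\ell_\infty$.
\end{theorem}
\begin{proof}
The last sentence follows from Lemma \ref{lem:classical}. Put $\kappa=\non(\M)$ and fix a non-meager set $Z\subset2^\w$ of size $\kappa$. We also view its elements as subsets of $\w$. Let $\St$ be as in (T), enlarged by all initial segments of its members. Each $\beta<\cc$ then includes fewer than $\cc$ members of $\St$.

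\medskip
\noindent\textbf{Case (C): $\cov(\M)=\cc$.}
We construct a doubling system of length $\cc$ with all $J_\alpha$ in $\St$. The algebra $\A$ will be the clopen algebra of $K=K_\cc$.

There are $\cc$ stages, and stage $\iota$ defines the coordinates in the interval $[\kappa\cdot\iota,\kappa\cdot(\iota+1))$. A coordinate for which we give no instruction is idle: $J_\alpha=\emptyset$, $O^0_\alpha=K_\emptyset$ and $O^1_\alpha=\emptyset$. At stage $0$ we make the first $\w$ coordinates free by putting $J_\alpha=O^0_\alpha=O^1_\alpha=\emptyset$. This ensures that $K$ is infinite.

Call $J$ \emph{available} at stage $\iota$ if $J\in\St$ and $J$ is a saturated subset of $\kappa\cdot\iota$. Since $\St$ is stationary and closed under initial segments, every countable subset of $\kappa\cdot\iota$ is contained in an available set.

Each stage $\iota>0$ is assigned a task of one of two kinds:
\begin{itemize}
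\item a pair $(J,\nu)$, where $J\in\St$ and $\nu$ is a probability measure on $2^J$;
\item a pair $(J,\la(\mu_n,a_n)\ra)$, where $J\in\St$, the $\mu_n$ are measures on $2^J$, and the $a_n$ are clopen subsets of $2^J$.
\end{itemize}
There are $\cc$ tasks, and we assign each of them to cofinally many stages. If a task does not meet the conditions given below, all coordinates of its stage are idle.

Tasks of the first kind will be \emph{registered}. For an available $J$, call a probability measure $\rho$ on $K_J$ \emph{old} at stage $\iota$ if it is inherited from some saturated $J'\subset J$ such that $(J',\rho\uhr J')$ was registered before stage $\iota$. By Lemma \ref{lem:inherited}(1), fewer than $\cc$ measures on $K_J$ are old at any stage. We will obey the following rule.
\begin{enumerate}
\item[$(*)$] If $\alpha$ is defined at stage $\iota$, then $F_\alpha$ is null for every measure on $K_{J_\alpha}$ which is old at stage $\iota$.
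\end{enumerate}

\smallskip
\noindent\emph{Tasks of the first kind.}
Suppose that $J$ is available and that $\nu$ is carried by $K_J$. Register $(J,\nu)$. Let $\sigma$ be the part of $\nu$ singular to all old measures on $K_J$, that is, its component in the band complementary to the band they generate. By Lemma \ref{lem:category}(2) there are closed sets $E_m\subset K_J$, null for all old measures, with $\sigma(K_J\setminus E_m)<2^{-m}$.

For each $m\in\w$ and each $F\in\FF_\sigma$, select a partition $\la R_k\ra$ at $F\cap E_m$. For each selected partition and each $S\in Z$, define a coordinate $\alpha$ by
\[
J_\alpha=J,\qquad O^0_\alpha=R_{\w\setminus S},\qquad O^1_\alpha=R_S.
\]
This uses at most $\kappa$ coordinates. As $F_\alpha=F\cap E_m$, rule $(*)$ holds.

\smallskip
\noindent\textbf{Claim.}
\emph{Let $(J,\nu)$ be registered at stage $\iota$. Suppose that positive measures $\lambda_n$ on $K_J$ converge weak* to a non-zero measure $\mu\ll\nu$, and that $\lambda_n$ is carried by a closed set $C_n$, where $\mu(C_n)\to0$. Then $\la\lambda_n\ra$ escapes along a partition selected at a stage $\le\iota$ in some $K_{J'}$ with $J'\subset J$.}

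\smallskip
We prove the Claim by induction on $\iota$. It suffices to obtain the conclusion after passing to a subsequence and restricting the $\lambda_n$ to clopen sets.

Suppose first that $\mu$ is not singular to some measure $\rho$ which is old at stage $\iota$. Let $J'$ witness that $\rho$ is old, and let $\mu_1\ne0$ be the part of $\mu$ absolutely continuous with respect to $\rho$. By Lemma \ref{lem:localize} we may assume that $\lambda_n\to\mu_1$. Then $\lambda_n\uhr J'$ converges to $\mu_1\uhr J'$, which is absolutely continuous with respect to $\rho\uhr J'$.

The measure $\lambda_n\uhr J'$ is carried by the projection $C_n'$ of $C_n$. Since $\mu_1\ll\rho$, the measure $\mu_1$ is inherited from $J'$. So Lemma \ref{lem:inherited}(1) gives
\[
(\mu_1\uhr J')(C_n')=\mu_1(C_n)\to0.
\]
The pair $(J',\rho\uhr J')$ was registered before stage $\iota$, and the inductive hypothesis applies.

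Suppose now that $\mu$ is singular to all old measures. Then $\mu\ll\sigma$. Write $\sigma=\sigma_a+\sigma_s$, where $\sigma_a\ll\mu$ and $\sigma_s\perp\mu$. By Lemma \ref{lem:localize} we may assume that $\lambda_n$ is carried by $C_n\cap u_n$, where $u_n$ is clopen and $\sigma_s(u_n)\to0$. Since also $\sigma_a(C_n)\to0$, there are clopen sets $d_n\supset C_n\cap u_n$ with $\sigma(d_n)\to0$.

By Lemma \ref{lem:category}(1), we can choose $F\in\FF_\sigma$ missing infinitely many $d_n$, and $m\in\w$, so that the complement of $F\cap E_m$ has arbitrarily small $\sigma$-measure. As $0\ne\mu\ll\sigma$, we can thus arrange that $\mu(F\cap E_m)>0$. By Lemma \ref{lem:escape}(1), the sequence escapes along the partition selected at $F\cap E_m$. This proves the Claim.

\smallskip
\noindent\emph{Tasks of the second kind.}
Suppose that $J$ is available, that the $\mu_n$ are carried by $K_J$, and that $\la(\mu_n,a_n\cap K_J)\ra$ is a witness for the clopen algebra of $K_J$. Suppose also that its profile converges weak* to a measure $\mu$ such that $(J,\mu)$ has already been registered.

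The Claim applies with $C_n=a_n\cap K_J$, since these sets are pairwise disjoint. Together with Lemma \ref{lem:escape}(2), it gives a selected partition $\la R_k\ra$, an infinite set $X$, pairwise disjoint finite sets $I_n$, a number $\varepsilon>0$, and clopen subsets $b_n\subset R_{I_n}$ of $K_J$, such that
\[
|\mu_n(b_n)|>\varepsilon\qquad\text{for all }n\in X.
\]

We define infinite sets $X_s$ for $s\in2^{<\w}$, starting with $X_\emptyset=X$. Given $X_s$, choose $S_s\in Z$ such that both sets
\[
X_{s^\frown0}=\{n\in X_s\colon I_n\cap S_s=\emptyset\},\qquad
X_{s^\frown1}=\{n\in X_s\colon I_n\subset S_s\}
\]
are infinite. This is possible because comeager many subsets of $\w$ have this property. Let $\alpha_s$ be the coordinate already attached to $\la R_k\ra$ and $S_s$. If $n\in X_{s^\frown i}$, then $b_n\subset O^i_{\alpha_s}$.

Take an available set $J^*$ containing $J$ and all the $\alpha_s$. The closed sets
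\[
H_r=\{z\in K_{J^*}\colon z(\alpha_{r\uhr k})=r(k)\text{ for all }k\},
\qquad r\in2^\w,
\]
are pairwise disjoint. Each old measure on $K_{J^*}$ is positive on only countably many of them. So we can choose $W\subset2^\w$ of size $\w_1$ such that $H_r$ is null for all old measures whenever $r\in W$.

For $r\in W$, choose an infinite set $X_r\subset X$ which is almost contained in every $X_{r\uhr k}$ and satisfies
\begin{equation}\label{eq:hump}
\sum_{j\in X_r\setminus\{n\}}|\mu_n(b_j)|<\varepsilon/2
\qquad\text{for all }n\in X_r.
\end{equation}
Its elements can be picked recursively, because $\mu_n(b_j)\to0$ for each $j$ and $\sum_j|\mu_n(b_j)|<\infty$ for each $n$. Now define a coordinate $\alpha=\alpha(r)$ by
\[
J_\alpha=J^*,\qquad
O^1_\alpha=\bigcup_{n\in X_r}b_n,\qquad
O^0_\alpha=K_{J^*}\setminus\overline{O^1_\alpha}.
\]
For each $k$, the coordinate $\alpha_{r\uhr k}$ has the constant value $r(k)$ on all but finitely many of the clopen sets $b_n$ with $n\in X_r$. Hence $F_\alpha=\overline{O^1_\alpha}\setminus O^1_\alpha\subset H_r$, and $(*)$ holds. This completes the construction.

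\smallskip
\noindent\emph{The Vitali--Hahn--Saks property.}
Suppose that it fails. By Lemma \ref{lem:witness}, $\A$ has a witness $\la(\mu_n,a_n)\ra$. Choose a saturated $J\in\St$ such that all the $a_n$ depend only on coordinates in $J$. Then $\la(\mu_n\uhr J,a_n)\ra$ is a witness on $K_J$. After passing to a subsequence, its profile converges weak* to some $\mu$. The pair $(J,\mu)$ is registered at some stage, and this witness is treated at a later one.

Consider the objects defined at that later stage. Since $W$ is uncountable, there is $r\in W$ such that $H_r$ is null for all the measures $|\mu_n|$ on $K$. The clopen set $a=\{z\in K\colon z(\alpha(r))=1\}$ lies between $O^1_{\alpha(r)}$ and $O^1_{\alpha(r)}\cup H_r$. By \eqref{eq:hump},
\[
|\mu_n(a)|=\Big|\sum_{j\in X_r}\mu_n(b_j)\Big|>\varepsilon/2
\qquad\text{for all }n\in X_r.
\]
This contradicts $\mu_n(a)\to0$.

\smallskip
\noindent\emph{The types of measures.}
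Let $\nu$ be a probability measure on $K$. For every saturated $J\in\St$, the pair $(J,\nu\uhr J)$ is registered at some stage. Fewer than $\cc$ such sets lie below a given $\beta<\cc$, and $\cc$ is a regular cardinal greater than $\w_1$. So there is $\delta<\cc$ of cofinality $\w_1$, with $\kappa\cdot\delta=\delta$, such that $(J,\nu\uhr J)$ is registered before stage $\delta$ whenever $J\in\St$ is saturated and bounded in $\delta$.

We show by induction that $\nu(F_\alpha)=0$ for all $\alpha\ge\delta$. The set $J'=J_\alpha\cap\delta$ is saturated, belongs to $\St$, and is bounded in $\delta$. By the inductive hypothesis, $\nu\uhr J_\alpha$ is inherited from $J'$. The coordinate $\alpha$ is defined at a stage $\ge\delta$, so $\nu\uhr J_\alpha$ is old at that stage. Now $(*)$ gives $\nu(F_\alpha)=0$.

Thus $\nu$ is inherited from $\delta$. By Lemma \ref{lem:inherited}(2), its type is at most $|\delta|<\cc$.

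\medskip
\noindent\textbf{Case (N): $\non(\N)<\cc$.}
Here we construct $\A\subset\wp(\w)$ with $|\A|<\cc$, so the bound on types is automatic.

Let $\B\subset\wp(\w)$ be a countable subalgebra. For each $F$ in the family $\FF_{K_\B}$ of Lemma \ref{lem:measure}, fix a partition $\la R_k\ra$ at $F$, regarded as a sequence in $\B$. Let $P_F$ be the Polish space of all sequences $p=\la(e_k,s_k)\colon k\in\w\ra$, where $e_k\in\B$, $e_k\subset R_k$, and $s_k$ is a binary sequence of length $k$. Fix a non-meager set $P_F'\subset P_F$ of size at most $\kappa$. Put
\[
a(p,r)=\bigcup\{e_k\colon s_k=r\uhr k\}\subset\w.
\]
Let $\Phi(\B)$ consist of all sets $a(p,r)$ with $F\in\FF_{K_\B}$, $p\in P_F'$ and $r\in Z$.

Let $\A_0$ be the algebra of finite and cofinite sets, and take unions at limit stages. Given $\A_\xi$ of size less than $\cc$, use (T) to choose fewer than $\cc$ countable subalgebras $\B\subset\A_\xi$ such that every countable subset of $\A_\xi$ lies in one of them. Let $\A_{\xi+1}$ be generated by $\A_\xi$ and the corresponding families $\Phi(\B)$. The algebra $\A=\A_{\w_1}$ has size less than $\cc$.

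Suppose that $\la(\mu_n,a_n)\ra$ is a witness for $\A$. All the $a_n$ lie in one of the chosen algebras $\B$. Restrict the measures to $\B$, and pass to a subsequence whose profile on $K_\B$ converges weak*. By Lemmas \ref{lem:measure} and \ref{lem:escape}(1), this profile escapes along the partition fixed at some $F\in\FF_{K_\B}$. Take $X$, $I_n$, $\varepsilon$ and $b_n\in\B$ as in Lemma \ref{lem:escape}(2).

We claim that comeager many pairs $(p,r)\in P_F\times2^\w$ satisfy
\begin{equation}\label{eq:guess}
\Big|\sum\{\mu_n(e_k)\colon s_k=r\uhr k\}\Big|>\varepsilon/2
\qquad\text{for infinitely many }n.
\end{equation}
Let initial segments of $p$ and $r$ of length $l$ be given. There are arbitrarily large $n\in X$ with $\min I_n\ge l$ and $\sum_{k<l}|\mu_n(e_k)|<\varepsilon/4$. For such an $n$, take $l'>\max I_n$ with $\sum_{k\ge l'}|\mu_n|(R_k)<\varepsilon/4$. Extend $r$ arbitrarily to length $l'$, and put $e_k=b_n\cap R_k$ and $s_k=r\uhr k$ for $l\le k<l'$. Every continuation satisfies the inequality in \eqref{eq:guess} for this $n$, which proves the claim.

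By the Kuratowski--Ulam theorem, there is $p\in P_F'$ such that \eqref{eq:guess} holds for comeager many $r$, and hence for uncountably many $r\in Z$. For $r\ne r'$, the set $a(p,r)\cap a(p,r')$ is the union of the finitely many $e_k$ used in both. So the closed subsets
\[
[a(p,r)]\setminus\bigcup\{[e_k]\colon s_k=r\uhr k\},\qquad r\in Z,
\]
of $K_\A$ are pairwise disjoint. Choose $r\in Z$ satisfying \eqref{eq:guess} for which this set is null for all $|\mu_n|$. The sum in \eqref{eq:guess} then equals $\mu_n(a(p,r))$, which tends to $0$. This contradiction and Lemma \ref{lem:witness} finish the proof.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $V$ satisfy \textup{GCH}, and let $V[G]$ be a proper cardinal-preserving extension in which $\cc<\aleph_\w$. Assume that $\cov(\M)=\cc$ or $\non(\N)<\cc$ holds in $V[G]$. Then the following are equivalent in $V[G]$:
\begin{enumerate}
\item $\non(\M)=\cc>\w_1$;
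\item every Banach space containing $\ell_1$ has a quotient isomorphic to $c_0$ or to $\ell_\infty$;
\item \textup{(Q)};
\item every infinite-dimensional Grothendieck space $C(K)$ has a quotient isomorphic to $\ell_\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) hold in ZFC by Theorem \ref{thm:positive} and Lemma \ref{lem:classical}. If $\cc=\w_1$, then (4) fails by Talagrand's theorem \cite{Tal}. If $\non(\M)<\cc$, then it fails by Theorem \ref{thm:negative} and Remark \ref{rem:thin}.
\end{proof}

The values of the cardinals in the standard models with $\cc=\w_2$ (see \cite[Section 11]{Bla}) give the following.

\begin{corollary}\label{cor:models}
The statement \textup{(Q)} holds in the random, Hechler, Laver and Mathias models. It fails in the Cohen model.
\end{corollary}

In Case (C), the equality $\cov(\M)=\cc$ was used only to choose the sets $E_m$. We do not know whether the converse of Theorem \ref{thm:positive} needs any side condition.

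\begin{question}
Does \textup{(Q)} imply $\non(\M)=\cc$ in \textup{ZFC}? In particular, is \textup{(Q)} consistent with $\non(\M)=\cov(\M)=\w_1<\non(\N)=\cc=\w_2$?
\end{question}

\section{Consequences}\label{sec:consequences}

\subsection{Cardinal characteristics of the continuum}

Theorem \ref{thm:positive} is optimal within Cicho\'n's diagram.

\begin{corollary}
Assume that \textup{ZFC} is consistent, and let $\mathfrak x$ be one of the ten characteristics of Cicho\'n's diagram. The statement ``if $\mathfrak x>\w_1$, then every non-reflexive Grothendieck space contains $\ell_1(\mathfrak x)$'' is provable in \textup{ZFC} if and only if $\mathfrak x$ is one of
\[
\add(\N),\quad\cov(\N),\quad\add(\M),\quad\mathfrak b,\quad\non(\M).
\]
\end{corollary}
\begin{proof}
These five cardinals are at most $\non(\M)$, so Theorem \ref{thm:positive} applies. The other five are at least $\cov(\M)$, and so they equal $\cc=\w_2$ in the Cohen model. There the statement fails by Corollary \ref{cor:models} and Lemma \ref{lem:classical}(1).
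\end{proof}

The statement holds also for the splitting number, since $\mathfrak s\le\non(\M)$.

Following \cite{SZ19}, let $\mathfrak{gr}$ be the least size of an infinite Boolean algebra with the Grothendieck property. The bounds $\mathfrak s,\cov(\M)\le\mathfrak{gr}$ are recorded there. Separable Grothendieck spaces are reflexive, so Theorem \ref{thm:positive} has the following by-product.

\begin{corollary}
Every non-reflexive Grothendieck space has density at least $\non(\M)$. In particular, $\mathfrak b\le\non(\M)\le\mathfrak{gr}$.
\end{corollary}

Sobota and Zdomskyy \cite{SZ19} asked whether $\mathfrak{gr}<\mathfrak b$ is consistent, and whether ground model $\sigma$-complete algebras have the Grothendieck property in the Laver model. Both answers are negative. For the second, note that over a model $V$ of the Continuum Hypothesis the algebra $\wp(\w)\cap V$ has size $\w_1<\mathfrak b$ in the Laver extension.

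\subsection{Efimov spaces}

An \emph{Efimov space} is an infinite compact space which contains no non-trivial convergent sequence and no copy of $\beta\w$. The Stone space in Theorem \ref{thm:negative} is one, as explained in the Introduction. Efimov spaces are known to exist in the Cohen model \cite{Fed,Dow}. The examples with the Vitali--Hahn--Saks property in \cite{SZ19} exclude $\beta\w$ by having weight less than $\cc$. This is impossible in the Cohen model, where $\mathfrak{gr}=\cc$. Case (C) gives an example nonetheless.

\begin{corollary}
In the Cohen model there is a Boolean algebra with the Vitali--Hahn--Saks property whose Stone space is an Efimov space of weight $\cc=\w_2$ on which all measures have type at most $\w_1$.
\end{corollary}

In the other direction, Theorem \ref{thm:positive} gives the Efimov dichotomy with measures in place of points.

\begin{corollary}
Assume that $\non(\M)=\cc>\w_1$, and let $K$ be an infinite compact space. Then either $K$ carries a weak* convergent sequence of measures which is not weakly convergent, or the unit ball of $C(K)^*$ with the weak* topology contains a copy of $\beta\w$.
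\end{corollary}
\begin{proof}
If the first alternative fails, then $C(K)$ is a non-reflexive Grothendieck space, and so it maps onto $\ell_\infty=C(\beta\w)$. A multiple of the adjoint map embeds the Dirac measures on $\beta\w$ homeomorphically into the unit ball of $C(K)^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} S. Argyros, J. Bourgain, T. Zachariades, \emph{A result on the isomorphic embeddability of $l^1(\Gamma)$}, Studia Math. 78 (1984), 77--91.

\bibitem{BJ} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bla} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Bre} C. Brech, \emph{On the density of Banach spaces $C(K)$ with the Grothendieck property}, Proc. Amer. Math. Soc. 134 (2006), 3653--3663.

\bibitem{BD} W. Brian, A. Dow, \emph{Small cardinals and small Efimov spaces}, Ann. Pure Appl. Logic 173 (2022); arXiv:1901.06055.

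\bibitem{DJT} J. Diestel, H. Jarchow, A. Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem{Dow} A. Dow, \emph{Efimov spaces and the splitting number}, Topology Proc. 29 (2005), 105--113.

\bibitem{Fed} V. V. Fedorchuk, \emph{A compact space having the cardinality of the continuum with no convergent sequences}, Math. Proc. Cambridge Philos. Soc. 81 (1977), 177--181.

\bibitem{FK} S.-D. Friedman, J. Krueger, \emph{Thin stationary sets and disjoint club sequences}, Trans. Amer. Math. Soc. 359 (2007), 2407--2420.

\bibitem{GK} M. Gonz\'alez, T. Kania, \emph{Grothendieck spaces: the landscape and perspectives}, Jpn. J. Math. 16 (2021), 247--313.

\bibitem{HJ} J. Hagler, W. B. Johnson, \emph{On Banach spaces whose dual balls are not weak* sequentially compact}, Israel J. Math. 28 (1977), 325--330.

\bibitem{Haj} A. Hajnal, \emph{Proof of a conjecture of S. Ruziewicz}, Fund. Math. 50 (1961), 123--128.

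\bibitem{HLO} R. Haydon, M. Levy, E. Odell, \emph{On sequences without weak* convergent convex block subsequences}, Proc. Amer. Math. Soc. 100 (1987), 94--98.

\bibitem{KP} M. Krupski, G. Plebanek, \emph{A dichotomy for the convex spaces of probability measures}, Topology Appl. 158 (2011), 2184--2190.

\bibitem{Sob} D. Sobota, \emph{The Nikodym property and cardinal characteristics of the continuum}, Ann. Pure Appl. Logic 170 (2019), 1--35.

\bibitem{SZ19} D. Sobota, L. Zdomskyy, \emph{Convergence of measures in forcing extensions}, Israel J. Math. 232 (2019), 501--529; arXiv:1909.09387.

\bibitem{SZ24} D. Sobota, L. Zdomskyy, \emph{Convergence of measures after adding a real}, Arch. Math. Logic 63 (2024), 135--162; arXiv:2110.04568.

\bibitem{Tal} M. Talagrand, \emph{Un nouveau $\mathcal C(K)$ qui poss\`ede la propri\'et\'e de Grothendieck}, Israel J. Math. 37 (1980), 181--191.

\end{thebibliography}

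\end{document}
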